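\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\da}{d_{\ba}}
\newcommand{\db}{d_{\bb}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\true}{\mathsf{tt}}
\newcommand{\false}{\mathsf{ff}}
\newcommand{\cond}{\mathsf{if}}
\newcommand{\guard}{\mathrm{guard}}
\newcommand{\FV}{\mathrm{FV}}
\newcommand{\ret}{\trianglelefteq}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\num}[1]{\ulcorner #1\urcorner}
\newcommand{\ol}{\overline}

\begin{document}
\title{Undecidability of Retracts between Simple Types}
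\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that no algorithm decides whether one simple type is a
$\beta\eta$-retract of another, once types may contain two atoms.
\end{abstract}

\tableofcontents

\section{Introduction}

The retract problem asks, given simple types $\rho$ and $\tau$, whether there
are lambda terms $C:\rho\to\tau$ and $D:\tau\to\rho$ such that $D\circ C$ is
the identity. That is, can every value of type $\rho$ be coded in $\tau$ and
then recovered? For $\beta$-equality the problem was solved by Bruce and Longo
\cite{BL}. The study of the much harder case of $\beta\eta$-equality was begun
by de'Liguoro, Piperno and Statman, who characterised retracts with affine $C$
and $D$ for types built from one atom \cite{dLPS}. Padovani proved that the
unrestricted problem is decidable for one atom \cite{Pad3}. For many atoms,
Regnier and Urzyczyn characterised affine retracts and gave necessary
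conditions for general ones \cite{RU}. Schubert showed that the affine problem
is NP-complete \cite{Sch}. Stirling then presented tableau systems for the
general problem, for one atom and for many, and derived from them a decision
procedure that runs in exponential space \cite{St2}. This left the exact
complexity open. A summary of the history can be found in \cite{CDDMZ}.

In this paper we settle the problem for more than one atom: it is
\emph{undecidable}. Two atoms $\ba$ and $\bb$ suffice, which is optimal by
Padovani's theorem, and $\rho$ can be taken of the form
$\bb\to\cdots\to\bb\to\ba$. It makes no difference whether $C$ and $D$ are
required to be closed.

This conflicts with two published statements. One is the decision procedure of
\cite{St2} in the case of many atoms. The other is the remark in
\cite[Section~2]{St1} that the decidability proof given there for higher-order
matching over one atom extends to many atoms; the retract problem is the
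matching problem $\lambda x.D(Cx)=\lambda x.x$ in the unknowns $C$ and $D$.
Remark~\ref{rem:conflict} points to a step of \cite{St1} that does not extend.
We use no theorem from either paper. Apart from textbook facts, the only result
we assume is Loader's theorem that the observational preorder of finitary PCF
is undecidable \cite{Lo}.

One step of the method resembles \cite{St1}. There, a solution of a system of
interpolation equations is analysed by following the play of control through
it, and the pieces that contribute nothing to the right-hand sides are cut out
or overwritten. We apply similar surgery to $C$ and $D$. Our aim, however, is to
bring them into a form that can be \emph{extended}. In this form, which we call
a code, one term stores $n$ variables and there are $n$ keys, each retrieving
one of them.

The obstacle to undecidability is that an instance consists of two types and
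nothing else, so there is no term in which to write down a computation. We
overcome it by counting. If a code has the largest possible size, then any test
that is passed by some closed term is passed by one of its keys, for otherwise
there would be room for another key. A decision procedure for retracts would
give the largest size, and a search would then find a code of that size. It
remains to show that tests can express the separation of two terms of finitary
PCF. Here the two atoms have different jobs: $\ba$ carries control and $\bb$
carries data.

Section~\ref{sec:retracts} defines retracts and codes. In
Section~\ref{sec:trans} we give two transformations and use them to extract a
code from a retract. Section~\ref{sec:tidy} introduces the types needed for the
reduction and tidies their codes, and Section~\ref{sec:largest} contains the
counting argument. Finitary PCF is translated in Section~\ref{sec:pcf}, and
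undecidability follows in Section~\ref{sec:main}. We end with some open
questions.

\section{Retracts and interpolation}
\label{sec:retracts}

Types are built from the atoms $\ba$ and $\bb$ with $\to$, which associates to
the right. Every type has the form $A_1\to\cdots\to A_m\to\mathbf{c}$ where
$m\geq0$ and $\mathbf{c}$ is an atom, its \emph{target}. Terms are those of the
simply typed lambda calculus with typed variables and no constants. We write
$\FV(M)$ for the set of free variables of $M$ and $M[N/x]$ for capture-avoiding
substitution. Equality of terms, $M=N$, always means $\beta\eta$-equality.

A term is in \emph{long normal form} if it is
$\lambda x_1\ldots x_r.\,x\,M_1\ldots M_m$, where $x$ is a variable, the body
has atomic type, and each $M_i$ is in long normal form. We assume the following
standard facts \cite{BDS}. Every term has a longest $\beta$-reduction. Every
term is equal to a unique long normal form, which can be computed. This long
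normal form has the same free variables as the $\beta$-normal form, and they
are all free in the original term. Bound variables are taken to be distinct
from one another and from free variables.

\begin{defi}
The type $\rho$ is a \emph{retract} of $\tau$, written $\rho\ret\tau$, if there
are terms $C:\rho\to\tau$ and $D:\tau\to\rho$ such that $D(Cx)=x$ for a fresh
variable $x$. The terms $C$ and $D$ are \emph{witnesses}.
\end{defi}

\noindent
{\bf Decision Question.} Given $\rho$ and $\tau$, does $\rho\ret\tau$ hold?
\medskip

Witnesses may have free variables; we shall also treat the variant in which
they must be closed. Fix variables $\da:\ba$ and $\db:\bb$. The \emph{filler}
of type $A_1\to\cdots\to A_m\to\mathbf{c}$ is
$\lambda x_1\ldots x_m.d_{\mathbf{c}}$. By substituting fillers, we can always
arrange that the free variables of witnesses are among $\da,\db$. Allowing
further atoms inside witnesses would change nothing, since they can be replaced
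by $\ba$.

A variable is \emph{passive} if its type is $\ba$, $\bb$ or $\bb\to\ba$. A
$\beta$-normal term of atomic type consists of a free variable with that
target, its \emph{head}, applied to arguments. This gives the following.

\begin{fact}\label{fact:passive}
Let $M$ be $\beta$-normal, and let each of its free variables be passive or
have target $\ba$.
\begin{enumerate}[(1)]
\item If $M:\bb$ then $M$ is a variable.
\item If $M:\ba$ has a passive head, then $M$ is a variable or is $c\,w$ for
variables $c:\bb\to\ba$ and $w:\bb$.
\end{enumerate}
\end{fact}

We need only one family of instances. For $n\geq1$ and a type $\gamma$ put
\[
\rho_n=\underbrace{\bb\to\cdots\to\bb}_{n}\to\ba,
\qquad
\tau_\gamma=(\gamma\to(\bb\to\ba)\to\ba)\to\ba .
\]
Fix further distinct variables $y_1,y_2,\ldots:\bb$ and $e,c:\bb\to\ba$.

\begin{defi}\label{def:code}
A \emph{code of size $n$} for $\gamma$ consists of a \emph{store}
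$S:\gamma\to(\bb\to\ba)\to\ba$ and \emph{keys} $G_1,\ldots,G_n:\gamma$ such that
\begin{enumerate}[(1)]
\item $\FV(S)\subseteq\{y_1,\ldots,y_n,\da,\db\}$,
\item $\FV(G_j)\subseteq\{e,\da,\db\}$ for each $j$,
\item $S\,G_j\,e=e\,y_j$ for each $j$.
\end{enumerate}
\end{defi}

Condition (3) is a system of interpolation equations for $S$ in which the
arguments are unknown too. By Fact~\ref{fact:passive}, the normal form of
$S\,G_j\,c$ is $\da$, $c\,w$ or $e\,w$ for a variable $w$. Substituting $e$ for
$c$ must give $e\,y_j$, so there are just two possibilities. We say that $G_j$
\emph{returns} if $S\,G_j\,c=c\,y_j$ and that it \emph{escapes} if
$S\,G_j\,c=e\,y_j$.

\begin{exa}
Let $\gamma=\bb\to\bb\to(\bb\to\ba)\to\ba$. The following is a code of size
$4$.
\[
\begin{array}{c}
S=\lambda g\,c.\;g\,y_1\,y_2\,(\lambda w.\,g\,y_3\,y_4\,c)\\[1mm]
G_1=\lambda p\,q\,l.\,e\,p\qquad
G_2=\lambda p\,q\,l.\,e\,q\qquad
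G_3=\lambda p\,q\,l.\,l\,p\qquad
G_4=\lambda p\,q\,l.\,l\,q
\end{array}
\]
The first two keys escape at the first call of $g$. The other two return. The
variable they retrieve travels from the store to the key and back again before
it is delivered. So the size of a code depends on what keys can compute with
data of type $\bb$. \qed
\end{exa}

Let $|\gamma|$ be the cardinality of $\gamma$ in the full set-theoretic model
in which both atoms denote $\{0,1\}$. It is computable from $\gamma$.

\begin{prop}\label{prop:sound}
Assume that $S,G_1,\ldots,G_n$ is a code for $\gamma$.
\begin{enumerate}[(1)]
\item $n\leq|\gamma|$.
\item There is a term $C:\rho_n\to\tau_\gamma$ with
$\FV(C)\subseteq\{\da,\db\}$ and $C\,x\,S=x\,y_1\ldots y_n$. Hence
$\rho_n\ret\tau_\gamma$, with witnesses $C$ and
$D=\lambda f\,y_1\ldots y_n.\,f\,S$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) In the model, interpret $e$ as the identity and $\da,\db$ as $0$. This
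fixes the denotation of every key. If $G_i$ and $G_j$ have the same denotation,
then by Definition~\ref{def:code}(3) every assignment to $y_1,\ldots,y_n$ gives
$y_i$ and $y_j$ the same value. So $i=j$.

(2) With fresh variables $z,w_1,\ldots,w_n$, define
\[
E_{n+1}=x\,w_1\ldots w_n,\qquad
E_j=(z\,G_j\,e)[(\lambda w_j.E_{j+1})/e],\qquad
C=\lambda x\,z.E_1 .
\]
As $e$ is not free in $S$, substituting for $e$ in $S\,G_j\,e=e\,y_j$ gives
$E_j[S/z]=E_{j+1}[S/z][y_j/w_j]$. Using this for $j=1,\ldots,n$ we obtain
$E_1[S/z]=x\,y_1\ldots y_n$. Therefore
$D(Cx)=\lambda y_1\ldots y_n.\,x\,y_1\ldots y_n=x$.
\end{proof}

\section{Two transformations}
\label{sec:trans}

Both transformations remove material that does not contribute to the result of
an evaluation. We need less information than the game of \cite{St1} records, so
we argue directly with reductions.

The first overwrites subterms that are never reached. It is a version of the
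transformation {\bf T1} of \cite[Section~7]{St1}, and of the genericity lemma
\cite{Bar}. The new subterms may use variables that are bound above them.

\begin{prop}\label{prop:overwrite}
Let $\Phi$ be a set of variables, none of which is bound in $M$ or free in the
normal form of $M$. Choose disjoint occurrences in $M$ of subterms of atomic
type of the form $\varphi\,N_1\ldots N_m$, with $\varphi\in\Phi$ and $m\geq0$.
Let $M'$ result from replacing them by arbitrary terms of the same types,
capture being allowed. Then $M'=M$.
\end{prop}

\begin{proof}
Let $\preceq$ be the least reflexive relation between terms of equal type that
is closed under application, is closed under abstraction of variables outside
$\Phi$, and contains $\varphi\,N_1\ldots N_m\preceq N'$ for every
$\varphi\in\Phi$ and every $N'$, provided the type is atomic. Then
$M\preceq M'$. Induction on the derivation of $P\preceq P'$ shows that if also
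$Q\preceq Q'$ and $x\notin\Phi$, then $P[Q/x]\preceq P'[Q'/x]$.

Suppose that $P\preceq P'$ and $P\to_\beta P_1$. If the redex lies inside a
replaced subterm $\varphi\,N_1\ldots N_m$, then that subterm keeps its form,
and $P_1\preceq P'$. Otherwise the redex $(\lambda x.U)Q$ corresponds to a
redex $(\lambda x.U')Q'$ of $P'$ with $U\preceq U'$ and $Q\preceq Q'$.
Contracting it gives $P'\to_\beta P_1'$ with $P_1\preceq P_1'$.

Consequently the $\beta$-normal form of $M$ is related by $\preceq$ to a reduct
of $M'$. It contains no variable of $\Phi$, so it is related only to itself.
\end{proof}

The evaluation of $t[Z/z]$ can be read as a play between $t$ and $Z$, in which
a new copy of $Z$ is called whenever $z$ reaches the head. If the result
contains just one occurrence of a variable private to $Z$, then just one of
these calls supplies it. The second transformation discards the play before
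that call and blanks the private variables in all the other copies.

\begin{prop}\label{prop:isolate}
Let $X$ be a set of passive variables that contains $\da$ and $\db$. Let $Y$ be
a finite set of variables disjoint from $X$, and let $z\notin X\cup Y$ have
type $A_1\to\cdots\to A_m\to\ba$ with $m\geq1$. Assume that
\begin{enumerate}[(1)]
\item $Z$ has the type of $z$, and $\FV(Z)\subseteq X\cup Y$,
\item $U:\ba$ is a long normal form that has exactly one occurrence of a
variable from $Y$,
\item $t[Z/z]=U$ for some term $t$ with $\FV(t)\subseteq X\cup\{z\}$.
\end{enumerate}
Then $Z\,N_1\ldots N_m=U$ for some terms $N_i$ with $\FV(N_i)\subseteq X$.
\end{prop}

\begin{proof}
By $\eta$-expansion we may assume that $Z$ is an abstraction. Let $Z_0$ be $Z$
with fillers substituted for the variables of $Y$; so $\FV(Z_0)\subseteq X$.
Among the $\beta$-normal terms $t$ satisfying (3), choose one that minimises
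the length of the longest $\beta$-reduction from $t[Z_0/z]$.

If the head of $t$ were passive then, by Fact~\ref{fact:passive}, $z$ would not
occur in $t$, and $U$ would contain no variable of $Y$. So $t$ is
$z\,M_1\ldots M_m$. Let $Z'$ and $U'$ result from $Z$ and $U$ by renaming the
variables of $Y$ to fresh copies $Y'$, and consider
\[
W=Z\,(M_1[Z'/z])\ldots(M_m[Z'/z]).
\]
Renaming $Y'$ back to $Y$ turns $W$ into $t[Z/z]$. Such a renaming preserves
long normal forms, so it turns the long normal form of $W$ into $U$. By (2),
either $W=U$ or $W=U'$.

Suppose $W=U'$. Substitute fillers for $Y$ and then rename $Y'$ to $Y$. This
gives $(Z_0\,M_1\ldots M_m)[Z/z]=U$, so the $\beta$-normal form $t'$ of
$Z_0\,M_1\ldots M_m$ satisfies (3). It takes at least one step to reach $t'$,
because $Z_0$ is an abstraction and $m\geq1$. But $t[Z_0/z]$ is syntactically
the term $(Z_0\,M_1\ldots M_m)[Z_0/z]$, and so it reduces to $t'[Z_0/z]$ in at
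least one step. This contradicts the choice of $t$.

Therefore $W=U$. Substituting fillers for $Y'$ gives the conclusion, with
$N_i=M_i[Z_0/z]$.
\end{proof}

Two applications of this transformation turn witnesses into a code.

\begin{thm}\label{thm:code}
$\rho_n\ret\tau_\gamma$ if, and only if, $\gamma$ has a code of size $n$.
\end{thm}

\begin{proof}
One direction is Proposition~\ref{prop:sound}. For the other, let $C$ and $D$
be witnesses with free variables among $\da,\db$. Apply
Proposition~\ref{prop:isolate} with
\[
\begin{array}{c}
X=\{y_1,\ldots,y_n,\da,\db\},\qquad Y=\{x\},\\[1mm]
Z=C\,x,\qquad t=D\,z\,y_1\ldots y_n,\qquad U=x\,y_1\ldots y_n .
\end{array}
\]
It yields a term $S$ with $\FV(S)\subseteq X$ and $C\,x\,S=x\,y_1\ldots y_n$.

Fix $j$ and let $\pi_j=\lambda w_1\ldots w_n.\,e\,w_j$. Substituting $\pi_j$
for $x$ gives $C\,\pi_j\,S=e\,y_j$. Apply Proposition~\ref{prop:isolate} again,
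now with
\[
X=\{e,\da,\db\},\quad Y=\{y_1,\ldots,y_n\},\quad
Z=S,\quad t=C\,\pi_j\,z,\quad U=e\,y_j .
\]
It yields $G_j$ and $L_j$, with free variables among $e,\da,\db$, such that
$S\,G_j\,L_j=e\,y_j$.

By Fact~\ref{fact:passive}, the normal form of $S\,G_j\,c$ is $\da$, $c\,w$ or
$e\,w$ for a variable $w$. It becomes equal to $e\,y_j$ when $L_j$ is
substituted for $c$. This excludes $\da$, and it forces $w$ to be $y_j$,
because $y_j$ is not free in $L_j$. Hence $S\,G_j\,e=e\,y_j$.
\end{proof}

\section{Continuation types and tidy codes}
\label{sec:tidy}

The \emph{PCF types} $\sigma$ are built from a ground type $\B$ with $\to$. We
map them to types over $\ba$ and $\bb$ as follows.
\[
\V=\bb\to\bb\to\bb,\qquad \K=\V\to\ba,\qquad
\B^*=\K\to\ba,\qquad (\sigma\to\sigma')^*=\sigma^*\to\sigma'^* .
\]
Thus $\V$ is a type of truth values and $\K$ is a type of continuations. If
$\sigma=\sigma_1\to\cdots\to\sigma_r\to\B$, then
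$\sigma^*=\sigma_1^*\to\cdots\to\sigma_r^*\to\K\to\ba$. We use $u,h$ for
variables whose type has the form $\sigma^*$, $k$ for variables of type $\K$,
$v$ for variables of type $\V$, and $p,q$ for variables of type $\bb$. Listing
the possible heads at each type gives the shape of long normal forms.

\begin{fact}\label{fact:shape}
A long normal form of type $\sigma^*$ with free variables among $e,\da,\db$ is
a term $H$ of the following grammar, in which $E$ has type $\ba$ and $W$ has
type $\bb$.
\[
\begin{array}{lcl}
H&::=&\lambda u_1\ldots u_r\,k.\,E\\
E&::=&u\,H_1\ldots H_r\,(\lambda v.E)\ \mid\ k\,(\lambda p\,q.W)\ \mid\
e\,W\ \mid\ \da\\
W&::=&v\,W\,W\ \mid\ p\ \mid\ q\ \mid\ \db
\end{array}
\]
In particular, no subterm of type $\bb$ contains a subterm of type $\ba$.
\end{fact}

\begin{defi}
A code $S,G_1,\ldots,G_n$ is \emph{tidy} if $\FV(S)\subseteq\{y_1,\ldots,y_n\}$
and every returning key is closed.
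\end{defi}

It is decidable whether given terms form a tidy code. By
Fact~\ref{fact:passive}, a tidy store responds to every closed term, whether or
not that term is a key.

\begin{fact}\label{fact:total}
If $S$ is the store of a tidy code of size $n$ for $\gamma$ and $G:\gamma$ is
closed, then $S\,G\,c=c\,y_i$ for some $i\leq n$.
\end{fact}

\begin{prop}\label{prop:tidy}
For $\gamma=\sigma^*$ and $n\geq1$, the following are equivalent.
\begin{enumerate}[(1)]
\item $\rho_n\ret\tau_\gamma$.
\item $\gamma$ has a tidy code of size $n$.
\item $\rho_n\ret\tau_\gamma$ with closed witnesses.
\end{enumerate}
\end{prop}

\begin{proof}
Assume (1). By Theorem~\ref{thm:code} there is a code of size $n$, which we put
in long normal form. Its store is $\lambda g\,c_0.E$ for some $E$. Replace each
$\da$ in $E$ by $c_0\,y_1$ and each $\db$ by $y_1$. By
Proposition~\ref{prop:overwrite} with $\Phi=\{\da,\db\}$, the normal form of
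each $S\,G_j\,c$ is unchanged.

Next let $G_j=\lambda u_1\ldots u_r\,k_0.E$ be a returning key. Replace each
subterm $e\,W$ or $\da$ of $E$ by $k_0(\lambda p\,q.p)$. By
Fact~\ref{fact:shape}, any occurrence of $\db$ outside these subterms lies in
some $\lambda p\,q.W$; replace it by this $p$. The new key is closed. The
normal form $c\,y_j$ of $S\,G_j\,c$ contains none of $e,\da,\db$, so by
Proposition~\ref{prop:overwrite} it is unchanged. This proves (2).

Assume (2), and take $C$ and $D$ from Proposition~\ref{prop:sound}. Then $D$ is
closed. Let $G_0=\lambda u_1\ldots u_r\,k.\,k(\lambda p\,q.p)$, a closed term
of type $\gamma$, and bind the free variables of $C$ as follows.
\[
C'=\lambda x\,z.\;z\,G_0\,
\bigl(\lambda\db.\,(\lambda\da.\,C\,x\,z)\,(x\,\db\ldots\db)\bigr)
\]
By Fact~\ref{fact:total}, $S\,G_0\,c=c\,y_i$ for some $i$. As $\da$ and $\db$
are not free in $S$,
\[
C'\,x\,S=(C\,x\,S)[(x\,y_i\ldots y_i)/\da,\;y_i/\db]=x\,y_1\ldots y_n .
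\]
So $C'$ and $D$ are closed witnesses, which is (3). Finally, (3) implies (1).
\end{proof}

\section{Tests and largest codes}
\label{sec:largest}

\begin{defi}
A \emph{test} for $\gamma$ is a closed term
$Q:\gamma\to\bb\to\bb\to(\bb\to\ba)\to\ba$. It \emph{rejects} the closed term
$G:\gamma$ if $Q\,G\,p\,q\,c=c\,p$, and it \emph{accepts} $G$ if
$Q\,G\,p\,q\,c=c\,q$.
\end{defi}

By Fact~\ref{fact:passive}, every closed $G$ is either accepted or rejected,
and normalisation tells us which. We now show that the keys of a largest code
stand in for all closed terms, for all tests at once. Finite sets of
representatives play a similar role in Padovani's work on interpolation
\cite{Pad1,Pad2}. The point here is that one number, the largest size, is
enough to find such a set.

\begin{prop}\label{prop:largest}
Let $S,G_1,\ldots,G_n$ be a tidy code for $\gamma$, and assume that $\gamma$
has no code of size $n+1$. If a test $Q$ accepts some closed term, then it
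accepts one of the returning keys.
\end{prop}

\begin{proof}
Suppose that $Q$ accepts the closed term $G_{n+1}$ but rejects every returning
key. Define a store that runs the test after $S$ has finished:
\[
S'=\lambda g\,c.\;S\,g\,(\lambda w.\,Q\,g\,w\,y_{n+1}\,c).
\]
We compute $S'\,G_j\,c$ for each $j\leq n+1$.
\begin{enumerate}[$\bullet$]
\item If $j\leq n$ and $G_j$ escapes, then $S\,G_j\,L=e\,y_j$ for every term
$L:\bb\to\ba$. So $S'\,G_j\,c=e\,y_j$.
\item If $j\leq n$ and $G_j$ returns, then
$S'\,G_j\,c=Q\,G_j\,y_j\,y_{n+1}\,c=c\,y_j$, because $G_j$ is rejected.
\item By Fact~\ref{fact:total}, $S\,G_{n+1}\,c=c\,y_i$ for some $i$. So
$S'\,G_{n+1}\,c=Q\,G_{n+1}\,y_i\,y_{n+1}\,c=c\,y_{n+1}$, because $G_{n+1}$ is
accepted.
\end{enumerate}
Substituting $e$ for $c$ shows that $S',G_1,\ldots,G_{n+1}$ is a code of size
$n+1$, a contradiction.
\end{proof}

\section{Translating finitary PCF}
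\label{sec:pcf}

\emph{Finitary PCF} is the simply typed lambda calculus over $\B$ with
constants $\true,\false,\Omega:\B$ and $\cond:\B\to\B\to\B\to\B$. Let
$\mathcal D_\B=\{\true,\false,\bot\}$, and let
$\mathcal D_{\sigma\to\sigma'}$ be the set of all functions from
$\mathcal D_\sigma$ to $\mathcal D_{\sigma'}$. The constants
$\true,\false,\Omega$ denote $\true,\false,\bot$. The constant $\cond$ denotes
the function that gives its second argument, its third argument or $\bot$,
according as its first argument is $\true$, $\false$ or $\bot$. We write
$\sem M_f$ for the denotation of $M$ in an environment $f$, and omit $f$ when
$M$ is closed. The denotation of a closed term of type $\B$ is its usual
call-by-name value.

For closed $M,M':\sigma$, the \emph{observational preorder}
$M\sqsubseteq M'$ holds if, for every closed PCF term $T:\sigma\to\B$,
$\sem{T\,M}=\true$ implies $\sem{T\,M'}=\true$.

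\begin{thm}[Loader \cite{Lo}]\label{thm:loader}
It is undecidable, given a type $\sigma$ and closed terms $M,M':\sigma$ of
finitary PCF, whether $M\sqsubseteq M'$.
\end{thm}

We use a continuation-passing translation in the style of \cite{Plo}. The value
$\bot$ is treated as a visible error, as errors are in \cite{CF}. Fix a
variable $\omega:\bb$ and define terms of type $\V$ by
\[
\num\true=\lambda p\,q.p,\qquad
\num\false=\lambda p\,q.q,\qquad
\num\bot=\lambda p\,q.\omega .
\]
The familiar difficulty with such translations is that terms of type $\sigma^*$
can jump.

\begin{exa}\label{exa:catch}
For $\sigma=(\B\to\B)\to\B$, the closed term
\[
\lambda u\,k.\;u\,(\lambda k'.\,k\num\true)\,(\lambda v.\,k\num\false)
\]
of type $\sigma^*$ reports whether $u$ calls its argument. No PCF term does
this: by monotonicity, none sends $\lambda h.\,\cond\,h\,\true\,\true$ to
$\true$ and $\lambda h.\true$ to $\false$. \qed
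\end{exa}

Our remedy is that every translated function first calls each of its arguments
on fixed dummies and ignores the answers. An argument that is going to jump
does so at this point, before it has learnt anything.

\begin{defi}
Guards and the closed \emph{dummies} $\Delta_\sigma:\sigma^*$ are defined
together, by induction on $\sigma=\sigma_1\to\cdots\to\sigma_r\to\B$. Let
$R_i:\sigma_i^*$ and $E:\ba$ be terms, and let $\ol\Delta_i$ list the dummies
for the argument types of $\sigma_i$. With $v_1,\ldots,v_r$ fresh, put
\[
\begin{array}{rcl}
\guard(R_1,\ldots,R_r;E)&=&
R_1\,\ol\Delta_1\,(\lambda v_1.\;\cdots\;R_r\,\ol\Delta_r\,(\lambda v_r.E)
\cdots),\\[1mm]
\Delta_\sigma&=&
\lambda h_1\ldots h_r\,k.\,\guard(h_1,\ldots,h_r;\,k\num\true).
\end{array}
\]
When $r=0$ the guard is just $E$. We write $\delta_\sigma$ for the PCF term
$\lambda h_1\ldots h_r.\true$.
\end{defi}

\begin{defi}\label{def:rep}
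Let $\sigma=\sigma_1\to\cdots\to\sigma_r\to\B$, let $R:\sigma^*$ be a term,
possibly open, and let $\phi\in\mathcal D_\sigma$. Consider the equation
\[
R\,R_1\ldots R_r\,L=L\,\num{\phi\,\phi_1\ldots\phi_r}. \tag{$*$}
\]
Two notions are defined together, by induction on $\sigma$.
\begin{enumerate}[(1)]
\item $R$ \emph{weakly represents} $\phi$ if $(*)$ holds for every term $L:\K$
whenever each $R_i$ strongly represents $\phi_i$.
\item $R$ \emph{strongly represents} $\phi$ if $(*)$ holds for every term
$L:\K$ whenever each $R_i$ weakly represents $\phi_i$, and in addition
$R=\lambda h_1\ldots h_r\,k.\,\guard(h_1,\ldots,h_r;E)$ for some $E$.
\end{enumerate}
\end{defi}

\begin{prop}\label{prop:basic}
Let $\sigma=\sigma_1\to\cdots\to\sigma_r\to\B$.
\begin{enumerate}[(1)]
\item If $R$ strongly represents $\phi\in\mathcal D_\sigma$, then it weakly
represents $\phi$.
\item If each $R_i$ weakly represents an element of $\mathcal D_{\sigma_i}$,
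then $\guard(R_1,\ldots,R_r;E)=E$.
\item $\Delta_\sigma$ strongly represents $\sem{\delta_\sigma}$.
\end{enumerate}
\end{prop}

\begin{proof}
The proof is by induction on $\sigma$. For (1), strong representatives at the
types $\sigma_i$ are weak ones by the induction hypothesis, so $(*)$ holds for
them. For (2), the terms in $\ol\Delta_i$ are strong representatives by the
induction hypothesis. Hence $R_i\,\ol\Delta_i\,(\lambda v_i.E')=E'$ whenever
$v_i$ is not free in $E'$, and the calls disappear one by one. Part (3) follows
from (2).
\end{proof}

\begin{defi}
Let $M=\lambda h_1\ldots h_r.\,\xi\,M_1\ldots M_m$ be a PCF term in long normal
form, where $\xi$ is a variable or a constant. Its \emph{translation} is
\[
M^*=\lambda h_1\ldots h_r\,k.\;
\guard(h_1,\ldots,h_r;\ \widehat\xi\,M_1^*\ldots M_m^*\,k).
\]
A PCF variable of type $\sigma$ is here read as a variable of type $\sigma^*$,
and $\widehat\xi$ is $\xi$ if $\xi$ is a variable. For the constants,
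\[
\begin{array}{c}
\widehat\true=\lambda k.\,k\num\true,\qquad
\widehat\false=\lambda k.\,k\num\false,\qquad
\widehat\Omega=\lambda k.\,k\num\bot,\\[1mm]
\widehat\cond=\lambda h_1h_2h_3\,k.\;
h_1(\lambda v_1.\,h_2(\lambda v_2.\,h_3(\lambda v_3.\,
k(\lambda p\,q.\,v_1(v_2\,p\,q)(v_3\,p\,q))))).
\end{array}
\]
\end{defi}

If $M$ is closed then $\FV(M^*)\subseteq\{\omega\}$. If, moreover, $\Omega$
does not occur in $M$, then $M^*$ is closed. The conditional runs both branches
at type $\ba$, and chooses between them only at type $\bb$.

\begin{prop}\label{prop:trans}
Let $M$ be a PCF term in long normal form and $f$ an environment. Let $\theta$
substitute, for each free variable $u$ of $M$, a weak representative of $f(u)$.
Then $M^*\theta$ strongly represents $\sem M_f$.
\end{prop}

\begin{proof}
First, $\widehat\xi$ weakly represents $\sem\xi$ for each constant $\xi$. This
is immediate for $\true$, $\false$ and $\Omega$. For $\cond$ it holds because
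the term
$\lambda p\,q.\,\num{\phi_1}(\num{\phi_2}\,p\,q)(\num{\phi_3}\,p\,q)$ equals
$\num{\phi_2}$, $\num{\phi_3}$ or $\num\bot$, according as $\phi_1$ is $\true$,
$\false$ or $\bot$.

Now use induction on $M=\lambda h_1\ldots h_r.\,\xi\,M_1\ldots M_m$. The term
$M^*\theta$ begins with a guard, as required. Let $R_i$ weakly represent
$\phi_i$, and extend $\theta,f$ to $\theta',f'$ by sending $h_i$ to $R_i$ and
$\phi_i$ respectively. By Proposition~\ref{prop:basic}(2),
\[
(M^*\theta)\,R_1\ldots R_r\,L=
(\widehat\xi\theta')\,(M_1^*\theta')\ldots(M_m^*\theta')\,L .
\]
Here $\widehat\xi\theta'$ weakly represents $\sem\xi_{f'}$, and each
$M_j^*\theta'$ strongly represents $\sem{M_j}_{f'}$ by the induction
hypothesis. So the right-hand side equals
$L\,\num{\sem{\xi\,M_1\ldots M_m}_{f'}}$, which is $(*)$.
\end{proof}

We turn to the converse: against guarded arguments, every closed term behaves
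like a term of PCF. The reason is that the continuation to which a subterm
finally passes control can be read off from its syntax.

Let $\Gamma$ be a finite set of variables with types of the forms $\sigma^*$,
$\V$ and $\K$. Its \emph{PCF variables} are $u:\sigma$ for each $u:\sigma^*$ in
$\Gamma$, and $v:\B$ for each $v:\V$ in $\Gamma$. A \emph{valuation} of
$\Gamma$ is a pair $(\theta,f)$, where $\theta$ is a simultaneous substitution
for $\Gamma$ and $f$ is an environment for its PCF variables, such that each
$\theta(u)$ strongly represents $f(u)$ and each $\theta(v)$ is $\num{f(v)}$.
The terms $\theta(k):\K$ are arbitrary.

\begin{prop}\label{prop:extract}
Let $E:\ba$ be a long normal form with $\FV(E)\subseteq\Gamma$. There are a
variable $\kappa(E):\K$ in $\Gamma$, and a PCF term $P(E):\B$ in the PCF
variables of $\Gamma$, such that for every valuation $(\theta,f)$ of $\Gamma$,
\[
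E\theta=\theta(\kappa(E))\,\num{\sem{P(E)}_f}.
\]
\end{prop}

\begin{proof}
The proof is by induction on $E$, for all $\Gamma$. The head of $E$ is a
variable $k$ or a variable $u$.

Assume $E$ is $k(\lambda p\,q.W)$. Then $W$ is built from $p$ and $q$ by
applying variables of type $\V$. Define $p^\circ=\true$, $q^\circ=\false$ and
$(v\,W_1W_2)^\circ=\cond\,v\,W_1^\circ\,W_2^\circ$. By induction on $W$, the
term $W\theta$ equals $p$, $q$ or $\omega$ according as $\sem{W^\circ}_f$ is
$\true$, $\false$ or $\bot$. So we take $\kappa(E)=k$ and $P(E)=W^\circ$.

Otherwise $E$ is $u\,H_1\ldots H_r\,(\lambda v.E_0)$, where each $H_i$ is
$\lambda\ol u_i\,k_i.E_i$. The induction hypothesis applies to $E_0$ with
$\Gamma\cup\{v\}$, and to $E_i$ with $\Gamma$ extended by $\ol u_i$ and $k_i$.
For $1\leq i\leq r$ let $P_i=\lambda\ol u_i.P(E_i)$, and call $i$ \emph{local}
if $\kappa(E_i)=k_i$. Neither notion depends on a valuation.

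Let $(\theta,f)$ be a valuation of $\Gamma$. Let $\ol R$ be strong
representatives of elements $\ol\phi$, with the types of $\ol u_i$, and let
$L:\K$. Extending the valuation by these and using the induction hypothesis
gives
\[
(H_i\theta)\,\ol R\,L=
\begin{cases}
L\,\num{\sem{P_i}_f\,\ol\phi}&\text{if $i$ is local,}\\[1mm]
\theta(\kappa(E_i))\,\num{\sem{P_i}_f\,\ol\phi}&\text{otherwise.}
\end{cases}
\tag{$**$}
\]
In particular, if $i$ is local then $H_i\theta$ weakly represents
$\sem{P_i}_f$. There are two cases.

\emph{Every $i$ is local} (this includes $r=0$). As $\theta(u)$ strongly
represents $f(u)$, equation $(*)$ gives
\[
E\theta=((\lambda v.E_0)\theta)\,\num{\sem{u\,P_1\ldots P_r}_f}.
\]
By the induction hypothesis for $E_0$, we may take $\kappa(E)=\kappa(E_0)$ and
$P(E)=(\lambda v.P(E_0))(u\,P_1\ldots P_r)$.

\emph{Some $i$ is not local.} Take the least such $i$; then
$\kappa(E_i)\in\Gamma$. As $\theta(u)$ begins with a guard,
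$E\theta=\guard(H_1\theta,\ldots,H_r\theta;E')$ for some $E'$. Dummies are
strong representatives, so by $(**)$ the first $i-1$ calls of this guard
disappear. Thus $E\theta=(H_i\theta)\,\ol\Delta_i\,L$ for some $L$. Let
$\ol\delta_i$ be the PCF terms corresponding to the dummies $\ol\Delta_i$. The
second line of $(**)$ gives
\[
E\theta=\theta(\kappa(E_i))\,\num{\sem{P_i\,\ol\delta_i}_f}.
\]
So we take $\kappa(E)=\kappa(E_i)$ and $P(E)=P_i\,\ol\delta_i$.
\end{proof}

\begin{cor}\label{cor:extract}
Every closed term $G:\sigma^*$ weakly represents $\sem P$ for some closed PCF
term $P:\sigma$.
\end{cor}

\begin{proof}
Let $\lambda u_1\ldots u_r\,k.E$ be the long normal form of $G$, and apply
Proposition~\ref{prop:extract} with $\Gamma=\{u_1,\ldots,u_r,k\}$. Necessarily
$\kappa(E)=k$, so $P=\lambda u_1\ldots u_r.P(E)$ is as required.
\end{proof}

We can now express separation by a test. An extra argument of type $\B$
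supplies $\Omega$ to the separating term, so that its translation is closed.

\begin{prop}\label{prop:test}
Let $M,M':\sigma$ be closed PCF terms and let $\gamma=(\B\to\sigma\to\B)^*$.
One can construct a test for $\gamma$ that accepts some closed term if, and
only if, $M\not\sqsubseteq M'$.
\end{prop}

\begin{proof}
Put $M$ and $M'$ in long normal form. For $N\in\{M,M'\}$ define
\[
J_N=\lambda g\,p\,\omega\,c.\;g\;\Omega^*\,N^*\,(\lambda v.\,c\,(v\,p\,\omega)).
\]
The abstraction binds the occurrences of $\omega$ in $\Omega^*$ and $N^*$, so
$J_N$ is closed. The test is
\[
Q=\lambda g\,p\,q\,c.\;J_{M'}\,g\,p\,q\,(\lambda w.\,J_M\,g\,w\,p\,c).
\]
Let $G:\gamma$ be closed and weakly represent $\sem P$, where $P$ is a closed
PCF term. By Proposition~\ref{prop:trans}, $\Omega^*$ and $N^*$ strongly
represent $\bot$ and $\sem N$. Hence
\[
J_N\,G\,p\,\omega\,c=c\,(\num{\sem{P\,\Omega\,N}}\,p\,\omega)=
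\begin{cases}
c\,p&\text{if }\sem{P\,\Omega\,N}=\true,\\
c\,\omega&\text{otherwise.}
\end{cases}
\]
Since $J_N$ and $G$ are closed, this remains true with any terms in place of
$p$, $\omega$ and $c$. If $\sem{P\,\Omega\,M'}=\true$, then
$Q\,G\,p\,q\,c=J_M\,G\,p\,p\,c=c\,p$. If not, then
$Q\,G\,p\,q\,c=J_M\,G\,q\,p\,c$, and this is $c\,q$ exactly when
$\sem{P\,\Omega\,M}=\true$. Therefore
\[
Q\text{ accepts }G
\quad\Longleftrightarrow\quad
\sem{P\,\Omega\,M}=\true\ \text{ and }\ \sem{P\,\Omega\,M'}\neq\true .
\tag{$\dagger$}
\]

If $Q$ accepts a closed term $G$, take $P$ from Corollary~\ref{cor:extract}. By
$(\dagger)$, the term $T=P\,\Omega$ shows that $M\not\sqsubseteq M'$.

Conversely, let $T$ be closed with $\sem{T\,M}=\true$ and
$\sem{T\,M'}\neq\true$. Replace every $\Omega$ in $T$ by a fresh variable,
abstract over that variable, and let $P$ be the long normal form of the result.
Then $\sem{P\,\Omega}=\sem T$, and $P^*$ is closed because $\Omega$ does not
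occur in $P$. By Propositions~\ref{prop:trans} and~\ref{prop:basic}(1), $P^*$
weakly represents $\sem P$. By $(\dagger)$, $Q$ accepts $P^*$.
\end{proof}

\section{Undecidability}
\label{sec:main}

\begin{thm}\label{thm:main}
It is undecidable, given $n\geq1$ and a simple type $\tau$ over the atoms $\ba$
and $\bb$, whether $\rho_n\ret\tau$. The same holds if witnesses are required
to be closed.
\end{thm}

\begin{proof}
Suppose that one of the two problems is decidable. We decide the observational
preorder of finitary PCF, contrary to Theorem~\ref{thm:loader}. Given closed
terms $M,M':\sigma$, let $\gamma=(\B\to\sigma\to\B)^*$. By
Proposition~\ref{prop:tidy}, the two problems agree on the instances
$\rho_n\ret\tau_\gamma$. Proceed as follows.
\begin{enumerate}[(1)]
\item Use the supposed algorithm to find the largest $n\leq|\gamma|$ such that
$\rho_n\ret\tau_\gamma$.
\item Enumerate tuples of terms until a tidy code $S,G_1,\ldots,G_n$ for
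$\gamma$ is found.
\item Construct the test $Q$ of Proposition~\ref{prop:test}. Answer that
$M\sqsubseteq M'$ exactly when $Q$ rejects every returning key of this code.
\end{enumerate}
The number in step (1) exists, because $\lambda g\,c.\,c\,y_1$, with a filler
as key, is a code of size $1$. Step (2) terminates by
Proposition~\ref{prop:tidy}. There is no code of size $n+1$: by
Proposition~\ref{prop:sound} it would give both $n+1\leq|\gamma|$ and
$\rho_{n+1}\ret\tau_\gamma$. Returning keys are closed, so by
Proposition~\ref{prop:largest} the test $Q$ rejects all of them if, and only
if, it accepts no closed term. By Proposition~\ref{prop:test}, this is
equivalent to $M\sqsubseteq M'$.
\end{proof}

A type has only finitely many closed long normal forms of each size, and they
can be listed. So retracts have no effective small model property.

\begin{cor}
No computable function of $\rho$ and $\tau$ bounds the size of a smallest pair
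of closed witnesses in long normal form, in all cases where such a pair exists.
\end{cor}

\begin{rem}\label{rem:conflict}
The proof depends on the last sentence of Fact~\ref{fact:shape}. If $\ba$ and
$\bb$ are identified, a jump can be hidden inside a truth value. The term
\[
\lambda u\,k.\;u\,\bigl(\lambda k'.\,k'(\lambda p\,q.\,k\num\true)\bigr)\,
\bigl(\lambda v.\,v\,(k\num\false)\,(k\num\false)\bigr)
\]
is then well typed. It passes the guard, and it yields $\true$ on
$(\lambda h.\,\cond\,h\,\true\,\true)^*$ and $\false$ on
$(\lambda h.\true)^*$. By Example~\ref{exa:catch},
Corollary~\ref{cor:extract} therefore fails for one atom, so our argument does
not conflict with \cite{Pad3}.

The same sentence shows why the argument of \cite{St1} does not carry over to
two atoms. Its unfolding step \cite[Section~9]{St1} places a copy of a tile
directly above a later tile whose head variable it binds. In a term of type
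$\sigma^*$, the tile $u(\ldots,\lambda v)$ has type $\ba$, whereas a tile with
head $v$ has type $\bb$. The result of unfolding the first at the second is not
well typed. As for \cite{St2}, Theorem~\ref{thm:main} implies that no proof
system for retracts over two atoms can be sound and complete and also have
decidable provability. We have not located the step at which the argument of
that paper fails. \qed
\end{rem}

\section{Conclusion}

Together with Padovani's theorem, our result determines for which numbers of
atoms the retract problem is decidable: for one, and for no larger number. The
retract relation is recursively enumerable, since witnesses can be checked.
Hence its complement is not, and no effective list of necessary conditions,
such as those of \cite{RU}, can account for every failure of $\rho\ret\tau$.

Some questions remain. Our reduction is a Turing reduction, and we do not know
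whether the problem is complete for the recursively enumerable sets under
many-one reductions. If atoms have order $1$, then $\rho_n$ has order $2$, and
the order of $\tau_\gamma$ exceeds that of the PCF type $\sigma$ by $6$. We
have made no attempt to reduce this, and the least order of $\tau$ at which the
problem is undecidable is open. Finally, our argument says nothing about the
exact complexity of the decidable case of one atom.

\end{document}
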